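# The boxicity of $K_t$-minor-free graphs is $t(\log t)^{1+o(1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every graph with no $K_t$ minor is the intersection graph of axis-parallel boxes in dimension $O(t\log t\log\log t)$, and that dimension $\Omega(t\log t)$ is sometimes necessary. The best previous bounds were $O(t^2\log t)$ and $\Omega(t\sqrt{\log t})$. The proof uses a new structure theorem describing where the dense parts of a $K_t$-minor-free graph can lie.

## 1. Introduction

The *boxicity* $\mathrm{box}(G)$ of a graph $G$ is the least $d$ such that $G$ is the intersection graph of axis-parallel boxes in $\mathbb R^d$. Equivalently, it is the least number of interval graphs on $V(G)$ whose intersection is $G$. All graphs are finite and simple, and logarithms are natural unless a base is shown.

A basic question is how many dimensions sparse graphs need. Three suffice for planar graphs (Thomassen [20]) and for graphs of maximum degree 3 (Adiga and Chandran [2]). The order of the maximum boxicity is now known for three standard classes:

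- It is $\Theta(w)$ for treewidth $w$ (Chandran and Sivadasan [7]).
- It is $\Theta(\sqrt{g\log g})$ for Euler genus $g$ (Esperet [12]; Scott and Wood [19]).
- It is $\Theta(\Delta\log\Delta)$ for maximum degree $\Delta$ (Erdős, Kierstead and Trotter [11]; Groenland, Montgomery, Nenadov and Sauermann [15]; see also [17]).

For excluded minors, even the exponent was unknown. Let $b(t)$ be the maximum boxicity of a $K_t$-minor-free graph. Esperet and Joret [13] showed that $b(t)$ is finite. The best previous bounds were
$$\Omega(t\sqrt{\log t})\le b(t)\le O(t^2\log t),$$
due to Esperet [12] and to Esperet and Wiechert [14] respectively. Determining $b(t)$ is among the open problems listed by Scott and Wood [19]. We improve both bounds, and determine the exponents of both $t$ and $\log t$.

**Theorem 1.** There are absolute constants $c,C>0$ such that, for all sufficiently large $t$,
$$c\,t\log t\le b(t)\le C\,t\log t\log\log t .$$

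We do not remove the remaining factor $\log\log t$, and we conjecture that the lower bound is the truth.

**Corollary 2.**

1. The maximum dimension of a poset with a $K_t$-minor-free comparability graph is $\Omega(t\log t)$ and $O(t\log t\log\log t)$.
2. A graph with Colin de Verdière invariant $\mu$ has boxicity $O(\mu\log\mu\log\log\mu)$ as $\mu\to\infty$.

A graph is *$K$-degenerate* if each nonempty subgraph has a vertex of degree at most $K$. A *$(K,k)$-decomposition* of $G$ is a tree-decomposition in which

- adjacent bags share at most $K$ vertices, and
- every bag $B$ contains a set $X$ of at most $k$ vertices such that $G[B\setminus X]$ is $K$-degenerate.

A $K_t$-minor-free graph can have degeneracy of order $t\sqrt{\log t}$. Our second theorem confines this density to a few vertices of each bag.

**Theorem 3.** For all sufficiently large $t$ there is an integer $K=O(t\log\log t)$ such that every $K_t$-minor-free graph has a $(K,\lfloor 2t\log t\rfloor)$-decomposition. Moreover, every $K$-connected graph with at least $2t\log t$ vertices has a $K_t$ minor.

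For comparison, Böhme, Kawarabayashi, Maharry and Mohar [5] showed that connectivity linear in $t$ forces a $K_t$ minor in graphs that are sufficiently large in terms of $t$.

Sections 3–5 reduce the upper bound in Theorem 1 to Theorem 3. Sections 6 and 7 prove Theorem 3, and Section 8 proves the lower bound.

## 2. Quoted results

Besides Hall's and Menger's theorems, we use the following published results.

**(A) Small dense subgraphs** (Delcourt and Postle [10, Theorem 2.3]). There is an absolute constant $C_1$ with the following property. If $k\ge t$ and a nonempty $K_t$-minor-free graph $G$ has at least $C_1k|V(G)|$ edges, then $G$ has a nonempty $k$-connected subgraph with at most $C_1^2t\log^3t$ vertices.

**(B) Lean decompositions** (Carmesin, Diestel, Hamann and Hundertmark [6, Theorem 2.3]). For every $k$, every graph $G$ has a tree-decomposition in which adjacent bags share at most $k$ vertices, and any two $k$-subsets of the same bag are joined by $k$ disjoint paths in $G$. One-vertex paths are allowed.

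**(C) Packing Steiner trees** (Cheriyan and Salavatipour [9]; see also [8]). There is an absolute constant $c_1>0$ with the following property. Suppose a graph has $r\ge2$ pairwise nonadjacent *terminals*, any two of which are joined by $k$ internally disjoint paths. Then it has $\lfloor c_1k/\log r\rfloor$ trees, each containing every terminal, such that no two share a nonterminal vertex.

**(D) Random posets** (Erdős, Kierstead and Trotter [11]). Take two sets of $n$ elements, and put each element of the first below each element of the second independently with probability $1/\log n$. With probability $1-o(1)$, the resulting poset has dimension $\Omega(n)$.

**(E) Dimension and boxicity** (Adiga, Bhowmick and Chandran [1]). A poset with comparability graph $G$ has dimension at most $\max\{1,2\,\mathrm{box}(G)\}$.

## 3. Constructing interval supergraphs

An interval supergraph of $G$, on the same vertex set, *separates* two vertices if they are nonadjacent in it. To bound $\mathrm{box}(G)$, we must separate all nonadjacent pairs using few interval supergraphs.

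Write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of $v$. In a rooted tree, each node counts as its own ancestor, and two nodes are *comparable* if one is an ancestor of the other. A *list* is a linearly ordered subset of $V(G)$.

The first two lemmas are standard.

**Lemma 4.** Each list gives an interval supergraph of $G$ that separates $u$ and $v$ whenever $u$ is in the list and no vertex of $N[v]$ appears in the list at or before $u$.

*Proof.* Append the remaining vertices to the list, and let $\pi(v)$ be the position of $v$. Give $v$ the interval $[\min_{w\in N[v]}\pi(w),\,\pi(v)]$. If $vw$ is an edge and $\pi(w)<\pi(v)$, both intervals contain $\pi(w)$. Under the stated condition, the interval of $u$ ends before that of $v$ begins. ∎

**Lemma 5.** Let $\tau$ map $V(G)$ to the nodes of a rooted tree, so that adjacent vertices have comparable images. Then one interval supergraph separates all pairs with incomparable images.

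*Proof.* Run a depth-first search. Give $v$ the time interval between entering and leaving $\tau(v)$. ∎

The next lemma is a sequential form of a colouring argument of Adiga, Chandran and Mathew [3]. Its bound does not depend on the size of the ground set.

**Lemma 6.** Let $Y$ be a finite linearly ordered set, and let $M,s\ge1$ be integers. For each $u\in Y$, let $\mathcal F_u$ be a family of at most $M$ sets, each consisting of at most $s$ elements that precede $u$. Then there are $2s(\lfloor\log_2M\rfloor+1)$ subsets of $Y$ such that, for every $u$ and every $F\in\mathcal F_u$, one of them contains $u$ and is disjoint from $F$.

*Proof.* In each of $\lfloor\log_2M\rfloor+1$ rounds, colour $Y$ in increasing order with $2s$ colours. Call $F\in\mathcal F_u$ *served* once there has been a round in which the colour of $u$ is absent from $F$.

When we reach $u$, every $F\in\mathcal F_u$ is already coloured and misses at least half of the colours. Hence some colour is absent from at least half of the unserved members of $\mathcal F_u$. Give $u$ that colour. After the last round every set is served, so we may take the colour classes of all the rounds. ∎

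## 4. A sparse supergraph of linear boxicity

We first show that $2t$ dimensions separate all but a sparse set of pairs. We use a partition into unions of shortest paths, following Andreae [4] and van den Heuvel et al. [16].

**Lemma 7.** Let $t\ge3$, and let $G$ be a connected $K_t$-minor-free graph with vertex set $V$. There are a supergraph $G^+$ on $V$ and a linear order $<$ on $V$ such that:

(a) $\mathrm{box}(G^+)\le2t$;

(b) every vertex has at most $3t^2$ earlier neighbours in $G^+$;

(c) for every $u\in V$, the set
$$W_u=\{w<u:\ wv\in E(G)\text{ and }uv\in E(G^+)\text{ for some }v>u\}$$
has at most $15t^3$ elements.

*Proof.* **The partition.** We build a rooted tree from the top down. Each node $x$ has a connected *region* $R_x\subseteq V$ and a nonempty connected *part* $P_x\subseteq R_x$. The root has region $V$.

Given $R_x$, let $\Gamma(x)$ consist of $x$ and those proper ancestors $y$ for which some edge joins $P_y$ to $R_x$. Choose $r_x\in R_x$. For each $y\in\Gamma(x)\setminus\{x\}$, take a shortest path in $G[R_x]$ from $r_x$ to a vertex with a neighbour in $P_y$. Let $P_x$ consist of $r_x$ and the vertices of these paths. The children of $x$ have as their regions the components of $G[R_x\setminus P_x]$.

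The parts partition $V$. Let $\tau(v)$ be the node whose part contains $v$. Adjacent vertices have comparable images under $\tau$. Consequently:

$(*)$ If $v\in R_x$, $w\in N_G[v]$, and the depth of $\tau(w)$ is at most that of $x$, then $\tau(w)\in\Gamma(x)$.

Let $y,y'\in\Gamma(x)$, with $y$ a proper ancestor of $y'$. Since $R_x\subseteq R_{y'}$, we have $y\in\Gamma(y')$, so an edge joins $P_y$ to $P_{y'}$. The parts indexed by $\Gamma(x)$ are therefore the branch sets of a complete minor, and $|\Gamma(x)|\le t-1$.

Let $d_x$ denote distance from $r_x$ in $G[R_x]$. Since $P_x$ is a union of at most $t$ shortest paths starting at $r_x$, the function $d_x$ takes each value at most $t$ times on $P_x$.

**The supergraph.** Colour the nodes from the top down with $t-1$ colours, so that $x$ differs from all other nodes of $\Gamma(x)$. For each colour, form two lists of the vertices $v$ for which $\tau(v)$ has that colour. Both lists are sorted by increasing depth of $\tau(v)$. Within each part $P_x$, the first is sorted by increasing $d_x$ and the second by decreasing $d_x$.

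Let $G^+$ be the intersection of the interval graphs given by these lists and the one given by Lemma 5. Then (a) holds. Let $<$ order $V$ by increasing depth of $\tau(v)$, breaking ties arbitrarily.

**The counts.** Suppose $u<v$ and $uv\in E(G^+)$, and put $x=\tau(u)$. The nodes $x$ and $\tau(v)$ are comparable, so $v\in R_x$.

In each of the two lists containing $u$, some vertex of $N_G[v]$ appears at or before $u$. By $(*)$ and the choice of colours, that vertex lies in $P_x$. Thus there are $u_1,u_2\in N_G[v]\cap P_x$ with $d_x(u_1)\le d_x(u)\le d_x(u_2)$. Since $|d_x(u_i)-d_x(v)|\le1$, we obtain
$$|d_x(u)-d_x(v)|\le1,\qquad 0\le d_x(u)-d_x(u_1)\le2. \tag{1}$$
Also $x\in\Gamma(\tau(v))$, by $(*)$ applied to the node $\tau(v)$ and the vertex $u_1$. Given $v$, there are at most $t$ choices for $x$, and then at most $3t$ choices for $u$ by (1). This proves (b).

Now suppose also that $w<u$ and $wv\in E(G)$. Then $y=\tau(w)$ lies in $\Gamma(x)$ by $(*)$. All of $u_1,v,w$ lie in $R_y$, so $|d_y(w)-d_y(u_1)|\le2$. Given $u$, there are at most $3t$ choices for $u_1$ by (1), at most $t$ for $y$, and then at most $5t$ for $w$. This proves (c). ∎

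## 5. From decompositions to boxes

**Proposition 8.** Let $t\ge3$, $K\ge1$ and $k\ge0$ be integers. If every $K_t$-minor-free graph has a $(K,k)$-decomposition, then $b(t)=O(t+k+K\log t)$.

*Proof.* Let $G$ be $K_t$-minor-free. Representations of different components can be placed far apart, so assume that $G$ is connected. Take $G^+$, $<$ and $W_u$ from Lemma 7. It remains to separate the pairs in $E(G^+)\setminus E(G)$.

**Three auxiliary minors.** A *witness* for a pair of distinct vertices is a common neighbour in $G$ that is later than both in $<$. Call the pair *heavy* if it has at least $15t^4$ witnesses.

By Lemma 7(b), each vertex is a witness for at most $\binom{3t^2}{2}\le5t^4$ pairs. So any $m$ heavy pairs have at least $3m$ witnesses between them. By Hall's theorem, we can assign three witnesses to each heavy pair, with no vertex assigned twice. Partition $V(G)$ into $V_1,V_2,V_3$ so that each heavy pair has one assigned witness in each class.

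Every pair of vertices avoids some $V_i$. An interval supergraph of an induced subgraph extends to one of $G$ by giving the other vertices a very long interval. It therefore suffices to fix $A=V(G)\setminus V_i$ and to separate the remaining pairs inside $A$ using $O(k+K\log t)$ interval supergraphs of $G[A]$.

Let $H$ be obtained from $G[A]$ by making every heavy pair inside $A$ adjacent. Contracting the assigned witnesses in $V_i$ shows that $H$ is a minor of $G$. Thus $H$ has a $(K,k)$-decomposition. Denote its bags by $B_x$ and their sets of at most $k$ deleted vertices by $X_x$.

**A second order.** Root the decomposition tree. Let $\sigma(v)$ be the node nearest the root whose bag contains $v$. Put
$$X=\{v\in A:v\in X_{\sigma(v)}\},\qquad Y=A\setminus X.$$
Let $\prec$ order $A$ by increasing depth of $\sigma(v)$, with $X$ before $Y$ at each depth. By degeneracy, we may order each set $Y\cap\sigma^{-1}(x)$ so that each of its vertices has at most $K$ earlier $H$-neighbours in that set.

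We use the following property.

$(**)$ If $\sigma(u)$ is an ancestor of $\sigma(v)$, $wv\in E(H)$ and $w\prec u$, then $w\in B_{\sigma(u)}$.

Indeed, some bag $B_z$ contains both $v$ and $w$. Both $\sigma(w)$ and $\sigma(u)$ are ancestors of $z$, and $\sigma(w)$ is no deeper than $\sigma(u)$. So $\sigma(u)$ lies on the path from $\sigma(w)$ to $z$.

All but at most $K$ vertices of $B_x$ have image $x$ under $\sigma$. Hence $|B_x\cap X|\le K+k$. For $v\in A$, define
$$D(v)=\{w\in Y: w\prec v,\ wv\in E(H)\}.$$
Applying $(**)$ with $u=v$ gives $D(v)\subseteq B_{\sigma(v)}$, and therefore $|D(v)|\le2K$.

Call a $G^+$-neighbour $v$ of $u$ *exceptional for $u$* if either

- $v<u$, or
- $v>u$ and the set $\{w\in N_G(v):w<u\}$ contains a pair that is not heavy.

In the second case, $v$ is a witness for a non-heavy pair inside $W_u$. So the number of vertices exceptional for $u$ is at most
$$3t^2+(15t^3)^2\cdot15t^4=O(t^{10}).$$

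Now consider all pairs $uv\in E(G^+)\setminus E(G)$ inside $A$, named so that $u\prec v$. We handle them in four groups, each with one family of interval supergraphs.

**Group 1: $\sigma(u)$ and $\sigma(v)$ are incomparable.** One interval graph suffices, by Lemma 5. In the remaining groups, $\sigma(u)$ is an ancestor of $\sigma(v)$.

**Group 2: $u\in X$.** Colour $X$ greedily along $\prec$ with $K+k$ colours, so that each $u$ differs from all earlier vertices of $X\cap B_{\sigma(u)}$. List each colour class in the order $\prec$. By $(**)$, no vertex of $N_G[v]$ appears at or before $u$ in the list containing $u$. So these $K+k$ lists separate all pairs in this group.

**Group 3: $u\in Y$ and $v$ is exceptional for $u$.** Apply Lemma 6 to $(Y,\prec)$ with
$$\mathcal F_u=\bigl\{\{w\in D(v):w\prec u\}:\ v\in A\text{ is exceptional for }u\bigr\}.$$
This gives $O(K\log t)$ subsets of $Y$, which we list in the order $\prec$. For each pair in this group, some list contains $u$ and no neighbour of $v$ preceding $u$. Since $u\prec v$ and $uv\notin E(G)$, that list separates the pair.

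**Group 4: $u\in Y$ and $v$ is not exceptional for $u$.** Here $u<v$, and
$$Q=\{w\in N_G(v)\cap Y:w<u\}$$
is a clique of $H$ contained in $W_u$. If $Q$ is nonempty and $z$ is its last vertex in $\prec$, then $Q\subseteq D(z)\cup\{z\}$. Thus $Q$ is contained in a member of
$$\mathcal F'_u=\{\varnothing\}\cup\bigl\{\{w\in D(z)\cup\{z\}:w<u\}:\ z\in W_u\cap Y\bigr\}.$$
This family does not depend on $v$. It has at most $15t^3+1$ members, each of size at most $2K+1$.

Apply Lemma 6 to $(Y,<)$ with these families, and list the resulting $O(K\log t)$ sets in the order $<$. Some list contains $u$ and avoids $Q$, and that list separates $u$ and $v$. ∎

Proposition 8 and Theorem 3 give the upper bound in Theorem 1.

## 6. A percolation lemma

A *$p$-sample* of a set contains each element independently with probability $p$. Vertices $x,z$ of a graph $H$ are *joined through* $S$ if they lie in the same component of $H[S\cup\{x,z\}]$.

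The next lemma shows that large minimum degree alone makes most neighbourhoods well connected through a very sparse sample.

**Lemma 9.** There is an absolute constant $c_0$ with the following property. Let $H$ be an $n$-vertex graph of minimum degree at least $\delta\ge c_0$. Then there is a set $Z$ of at least $0.9n$ vertices, and for each $y\in Z$ a set $U_y\subseteq N(y)$ of size at least $\delta/2$, such that any two vertices of $U_y$ are joined through a $(c_0/\delta)$-sample of $V(H)$ with probability at least $1/5$.

*Proof.* Put $a=2400$ and $c_0=6a$. Let $S$ be a $p$-sample of $V(H)$, and let $f(p)$ be the expected number of components of $H[S]$. The number of components is at most $\sum_{v\in S}(1+|N(v)\cap S|)^{-1}$. Since
$$\mathbb E\frac1{1+\mathrm{Bin}(d,p)}=\frac{1-(1-p)^{d+1}}{(d+1)p},$$
we have $0\le f(p)\le n/\delta$ for all $p$.

Let $\kappa_y$ be the number of components of $H[S\setminus\{y\}]$ that contain a neighbour of $y$. Adding $y$ to $S\setminus\{y\}$ changes the number of components by $1-\kappa_y$. Differentiating with respect to each vertex's inclusion probability gives
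$$f'(p)=\sum_y\mathbb E(1-\kappa_y).$$
By the mean value theorem, we can fix $p\in[a/\delta,2a/\delta]$ with $\sum_y\mathbb E(\kappa_y-1)\le n/a$. Note that $p\le1/3$.

We have $\mathbf 1_{\kappa_y\ge2}\le\kappa_y-1+\mathbf 1_{\kappa_y=0}$ and $\Pr(\kappa_y=0)\le e^{-a}\le1/a$. Hence $\sum_y\Pr(\kappa_y\ge2)\le2n/a$. It follows that
$$Z=\{y:\Pr(\kappa_y\ge2)\le20/a\}$$
has at least $0.9n$ elements.

Let $g(x,z)$ be the probability that $x,z$ are not joined through $S$. In particular, $g(x,x)=0$. Fix $y\in Z$ and a set $M\subseteq N(y)$ of size $m=\lceil1/p\rceil\le\delta$. Then
$$\Pr(|S\cap M|=2)=\binom m2p^2(1-p)^{m-2}\ge\frac{1-p}{2}\cdot\frac1e>\frac1{10}.$$
Condition on $S\cap M=\{x,z\}$. By monotonicity, $x$ and $z$ fail to be joined through $S$ with conditional probability at least $g(x,z)$. Whenever they fail, $\kappa_y\ge2$. The average of $g$ over the pairs in $M$ is therefore at most $200/a=1/12$. Averaging over $M$, and then including the diagonal, shows that the average of $g$ over $N(y)\times N(y)$ is at most $1/12$.

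Let $U_y$ consist of those $x\in N(y)$ for which the average of $g(x,z)$ over $z\in N(y)$ is at most $1/6$. By Markov's inequality, $|U_y|\ge\delta/2$. Also, each $x\in U_y$ satisfies $g(x,z)\le1/2$ for at least two thirds of the vertices $z\in N(y)$. Thus, for $x,x'\in U_y$, at least $\delta/3$ vertices $z$ satisfy both $g(x,z)\le1/2$ and $g(x',z)\le1/2$.

Take three independent $p$-samples. The first contains such a vertex $z$ with probability at least $1-e^{-a/3}$. Given $z$, with probability at least $1/4$ the second joins $x$ to $z$ and the third joins $z$ to $x'$. So $x,x'$ are joined through the union with probability at least $1/5$. The union is a sample of rate at most $3p\le c_0/\delta$. ∎

## 7. The structure theorem

Throughout this section $t$ is sufficiently large, and
$$L=\log t,\qquad \delta=2\lceil C_2t\log L\rceil,$$
where $C_2$ is an absolute constant, large in terms of $c_0$ and $c_1$.

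The general strategy of linking small dense subgraphs into a clique minor comes from Norin, Postle and Song [18]. We carry out the linking with Lemma 9 and Steiner tree packing.

**Proposition 10.** Let $G$ be a graph and let $X\subseteq V(G)$. Suppose that

1. $2tL\le|X|\le tL^4$;
2. $G[X]$ has minimum degree at least $\delta$;
3. any two $(\delta/2)$-subsets of $X$ are joined by $\delta/2$ disjoint paths in $G$.

Then $G$ has a $K_t$ minor.

*Proof.* Put $n=|X|$. Apply Lemma 9 to $G[X]$ to obtain $Z$ and the sets $U_y$. A set *dominates* a vertex if it contains a neighbour of that vertex.

**Step 1: few vertices certify domination.** Let $r=\lceil L^6\rceil$, and choose $y_1,\dots,y_r\in Z$ independently and uniformly. A fixed set that dominates less than $90\%$ of $Z$ dominates every $y_i$ with probability at most $0.9^r$. There are at most $(n+1)^{L^4}\le e^{2L^5}$ subsets of $X$ of size at most $L^4$. By the union bound, we can fix the $y_i$ so that:

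$(\dagger)$ Every subset of $X$ of size at most $L^4$ that dominates all the $y_i$ dominates at least $0.81n$ vertices of $X$.

Write $U_i=U_{y_i}$.

**Step 2: disjoint sets meeting every $U_i$.** Add $r$ new terminals to $G$, the $i$th having neighbourhood $U_i$. By hypothesis 3, any two terminals are joined by $\delta/2$ internally disjoint paths.

Put $q=400t$. Since $\log r\le7\log L$ and $C_2$ is large, (C) gives $2q$ trees that contain all the terminals and are otherwise disjoint. At least $q$ of them contain at most $n/q\le L^4$ vertices of $X$. Take $q$ such trees, and let $T_1,\dots,T_q\subseteq V(G)$ be their vertex sets with the terminals removed.

These sets are disjoint, and each meets every $U_i\subseteq N(y_i)$. By $(\dagger)$, each dominates at least $0.81n$ vertices of $X$.

A *demand* of $T_j$ is a pair of its vertices lying in a common $U_i$. Each $T_j$ has at most $L^8$ demands. If all of them are joined through $T_j\cup R$, then $T_j$ lies in one component of $G[T_j\cup R]$. Indeed, whenever a path in the tree passes through a terminal, the preceding and following vertices form a demand.

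**Step 3: connecting $t$ of the sets.** Make the following choices independently.

- Declare each $j\in\{1,\dots,q\}$ *active* with probability $1/100$.
- Give each vertex of $X$ at most one label. Each label $j\in\{1,\dots,q\}$ is chosen with probability $1/(100q)$.

A vertex is *free* if it lies in no $T_i$ with $i$ active. Let $R_j$ be the set of free vertices with label $j$. The sets $T_j\cup R_j$, for active $j$, are pairwise disjoint. An active index $j$ *succeeds* if every demand of $T_j$ is joined through $T_j\cup R_j$, and *fails* otherwise.

Fix $j$ and condition on its being active. The set $\Lambda$ of vertices of $X\setminus T_j$ labelled $j$ is a $1/(100q)$-sample. The probability that some $T_i$ contains two vertices of $\Lambda$ is at most
$$qL^8/(100q)^2=o(1).$$
Given any other value of $\Lambda$, its vertices are free independently, each with probability at least $1/2$. Success is monotone in $R_j$, and all of $T_j$ is available for joining demands. So the failure probability is at most $o(1)$ plus the probability that some demand is not joined through a $1/(200q)$-sample of $X$.

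Such a sample can be coupled to contain
$$h=\left\lfloor\frac{\delta}{200qc_0}\right\rfloor\ge50\log L$$
independent $(c_0/\delta)$-samples, because $C_2$ is large. By Lemma 9, the failure probability is at most
$$o(1)+L^8(4/5)^h\le o(1)+L^{-2}=o(1),$$
uniformly in $j$.

The number of active indices is binomial with mean $4t$, and the expected number that fail is $o(t)$. Thus at least $t$ indices succeed with probability $1-o(1)$. The expected number of vertices of $X$ that are labelled or not free is at most $n/50$. With probability at least $4/5$, there are at most $n/10$ of them.

Fix an outcome with both properties. For $t$ successful indices $j$, take the component of $G[T_j\cup R_j]$ containing $T_j$. We obtain disjoint connected sets $Q_1,\dots,Q_t$. Each dominates at least $0.81n$ vertices of $X$, and together they contain at most $n/10$ vertices of $X$.

**Step 4: making the sets pairwise adjacent.** Let $X'=X\setminus\bigcup_iQ_i$. For $i\ne j$, at least $(0.62-0.1)n\ge n/2$ vertices of $X'$ are dominated by both $Q_i$ and $Q_j$.

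Let each vertex of $X'$ independently choose a uniform index $i\in\{1,\dots,t\}$, and add it to $Q_i$ if the original set $Q_i$ dominates it. The enlarged sets are disjoint and connected. A given two of them are nonadjacent with probability at most
$$(1-2/t)^{n/2}\le e^{-n/t}\le t^{-2}.$$
With positive probability all $\binom t2$ pairs are adjacent, which gives a $K_t$ minor. ∎

*Proof of Theorem 3.* Put $K=\lceil(2C_1+1)\delta\rceil$, and let $G$ be $K_t$-minor-free.

Let $B\subseteq V(G)$ be any set in which every two $(\delta/2)$-subsets are joined by $\delta/2$ disjoint paths of $G$. In $G[B]$, take a maximal family of disjoint $\delta$-connected subgraphs, each with at most $C_1^2tL^3$ vertices. Let $X$ be the union of their vertex sets.

If $|X|\ge2tL$, some subfamily has a union of size between $2tL$ and $2tL+C_1^2tL^3\le tL^4$. That union satisfies the hypotheses of Proposition 10, a contradiction. Hence $|X|<2tL$. By maximality and (A), every nonempty subgraph of $G[B\setminus X]$ has average degree less than $2C_1\delta$. So $G[B\setminus X]$ is $2C_1\delta$-degenerate.

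Applying this to each bag of the decomposition given by (B) with $k=\delta/2$ proves the first assertion.

For the second, suppose that $G$ is also $K$-connected and has at least $2tL$ vertices. By Menger's theorem we may take $B=V(G)$ above. The resulting graph $G-X$ has a vertex of degree at most $2C_1\delta$. Since $G$ has minimum degree at least $K$, this vertex has at least $\delta$ neighbours in $X$. Add it to $X$, and repeat until $|X|=\lceil2tL\rceil$. Then $X$ satisfies the hypotheses of Proposition 10, a contradiction. ∎

## 8. The lower bound

Let $t$ be large, $n=\lfloor t\log t/8\rfloor$ and $p=1/\log n$. Let $P$ be the random poset in (D), and let $G$ be its comparability graph. Thus $G$ is a random bipartite graph on $2n$ vertices with edge probability $p$. By (D) and (E), with probability $1-o(1)$ both $\dim P$ and $\mathrm{box}(G)$ are $\Omega(t\log t)$. It remains to exclude a $K_t$ minor.

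In any $K_t$ minor of $G$, at least $m=\lceil t/2\rceil$ branch sets have size at most $4n/t\le(\log n)/2$. Two fixed disjoint sets of at most this size are nonadjacent with probability at least
$$(1-p)^{(\log n)^2/4}\ge e^{-p(\log n)^2/2}=n^{-1/2}.$$
For $m$ fixed disjoint sets, these events are independent over the $\binom m2$ pairs. There are at most $(t+1)^{2n}$ choices of the sets. The probability of a $K_t$ minor is therefore at most
$$(t+1)^{2n}\exp\left(-\binom m2n^{-1/2}\right)=\exp\left(O(t\log^2t)-\Omega\left(\frac{t^{3/2}}{\sqrt{\log t}}\right)\right)=o(1).$$
This completes the proof of Theorem 1. ∎

*Proof of Corollary 2.* The poset $P$ gives the lower bound in part 1, and the upper bound follows from Theorem 1 and (E). For part 2, the Colin de Verdière invariant is minor-monotone and equals $t-1$ on $K_t$. So a graph with invariant $\mu$ has no $K_{\mu+2}$ minor, and Theorem 1 applies. ∎

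By Proposition 8, the conjectured equality $b(t)=\Theta(t\log t)$ would follow if every $K_t$-minor-free graph had an $(O(t),O(t\log t))$-decomposition. We leave this question open.
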